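\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Sparla's conjecture for centrally symmetric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Sparla's conjectured bound on the Euler characteristic of a centrally
symmetric triangulated $2k$-manifold, with no restriction on the number of
vertices, and we determine the cases of equality. The same bound holds for the
sum of the mod $2$ Betti numbers in degrees $1$ through $2k-1$.

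Both statements follow from one weighted inequality for the Betti numbers of a
homology manifold with a given family of disjoint nonfaces. We also obtain the
centrally symmetric upper bound theorem for all Eulerian homology manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Heawood's inequality bounds the genus of a triangulated surface in terms of its
number of vertices. K\"uhnel proposed an analogue in every even dimension
\cite{Ku}: a triangulated $2k$-manifold $\Delta$ with $n$ vertices should satisfy
\begin{equation}\label{kuhnel}
(-1)^k\binom{2k+1}{k}\bigl(\chi(\Delta)-2\bigr)\le \binom{n-k-2}{k+1}.
\end{equation}
Novik proved this for $n\le 3k+3$ and for $n\ge 4k+3$ \cite{No1}, and Novik and
Swartz closed the gap \cite{NS}. For the history, see the surveys
\cite{KN2}, \cite{Ku2} and \cite{Lu}.

A centrally symmetric triangulation with $2m$ vertices lies in the boundary of
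the $m$-dimensional cross-polytope, so it has less room for topology. In the
1990's Sparla \cite{Sp1}, \cite{Sp2} conjectured that for centrally symmetric
combinatorial manifolds (\ref{kuhnel}) improves to
\begin{equation}\label{sparla}
(-1)^k\binom{2k+1}{k}\bigl(\chi(\Delta)-2\bigr)\le 4^{k+1}\binom{(m-1)/2}{k+1},
\end{equation}
with equality exactly when $\Delta$ contains the $k$-skeleton of the
cross-polytope. The cases $k=1$ and $k=2$ are due to K\"uhnel and to Sparla.
Novik proved both parts of the conjecture for $m\ge 3k+2$ \cite{No2}. Later,
Klee and Novik constructed centrally symmetric triangulations of all the
products $S^i\times S^{2k-i}$ with $m=2k+2$ \cite{KN1}. Some of these attain
(\ref{sparla}) without containing the $k$-skeleton, so the description of
equality is false for this value of $m$. To our knowledge, the inequality
itself has remained open for $k\ge 3$ and $2k+2\le m\le 3k+1$.

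Theorem \ref{main} proves (\ref{sparla}) for all $k$ and $m$, and shows that
$m=2k+2$ is the only exception to the description of equality. It also shows
that $(-1)^k(\chi-2)$ can be replaced by $\beta_1+\dots+\beta_{2k-1}$. In this
stronger form the bound is attained by every connected Klee--Novik product. The
proof applies to all homology manifolds over $\F_2$. Its source is Theorem
\ref{weighted}, a weighted inequality for Betti numbers which holds in odd
dimensions as well and uses no symmetry, only a family of disjoint nonfaces.

The method comes from Swartz \cite{Sw}. He observed that multiplication by a
vertex maps the reduced face ring of its link into that of the manifold, so that
Lefschetz properties of spheres yield information about manifolds. He also
bounded the middle Betti number by dividing the face ring by one more linear
form than its dimension and applying Macaulay's theorem. In Section \ref{links}
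we use the first idea to place the Betti numbers in the socle of this smaller
quotient. The results of that section are essentially known \cite{NS},
\cite{MN}, and we include short proofs of the form we need.

Macaulay's theorem does not see the cross-polytope. Special linear forms do see
it, as in \cite{No2}, but the Lefschetz theorem for spheres is available for
generic forms. Section \ref{growth} reconciles the two. We first remove socle
elements at a generic system of forms, and only afterwards degenerate the
resulting ring to a special system. Section \ref{inequalities} derives the
inequalities, by a comparison of successive ratios similar to that of
\cite{No1}. It ends with the upper bound theorem for centrally symmetric
manifolds, again with no condition on the number of vertices.

\section{Notations and conventions}

All simplicial complexes are finite. The \emph{closed star} of a face $\sigma$
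of $\Delta$ is $\st\sigma=\{\tau:\sigma\cup\tau\in\Delta\}$, and the
\emph{link} $\lk\sigma$ consists of the faces of $\st\sigma$ disjoint from
$\sigma$. A \emph{nonface} is a set of vertices which is not a face.

A pure $(d-1)$-dimensional complex is a \emph{homology manifold} if the link of
each nonempty face $\sigma$ has the $\F_2$-homology of $S^{d-1-|\sigma|}$. It is
a \emph{homology sphere} if this holds for the empty face too. Every
triangulation of a closed topological manifold is a homology manifold.

Unless stated otherwise, $\Delta$ is a connected $(d-1)$-dimensional homology
manifold with $d\ge3$, on a vertex set $V$ of size $n$. We write $\beta_i$ for
the dimension of $\tilde H_i(\Delta;\F_2)$, so $\beta_0=0$, and we put
$$b(\Delta)=\beta_1+\dots+\beta_{d-2}.$$
By Poincar\'e duality, $\beta_i=\beta_{d-1-i}$ for $1\le i\le d-2$. Thus, if
$d=2k+1$,
\begin{equation}\label{euler}
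(-1)^k\bigl(\chi(\Delta)-2\bigr)=\beta_k+2\sum_{i=1}^{k-1}(-1)^{k-i}\beta_i\le b(\Delta).
\end{equation}

A complex is \emph{centrally symmetric} if it has a simplicial involution
$v\mapsto -v$ which maps no nonempty face to itself. It then has $2m$ vertices,
and the $m$ pairs $\{v,-v\}$ are disjoint nonfaces. Hence it is a subcomplex of
$\Diamond_m$, the boundary of the $m$-dimensional cross-polytope, whose faces
are the sets containing no such pair.

Let $\K$ be a field and $\K[V]=\K[x_v:v\in V]$. For $N\subseteq V$ let
$x_N=\prod_{v\in N}x_v$. The \emph{face ring} $\K[\Delta]$ is the quotient of
$\K[V]$ by the $x_N$ with $N$ a nonface. Its Hilbert series is
$(h_0+h_1t+\dots+h_dt^d)/(1-t)^d$, and this defines the \emph{$h$-vector}. The
number $f_i$ of $i$-dimensional faces is a nonnegative combination of the $h_j$.

A sequence $\Theta$ of $d$ linear forms is a \emph{linear system of parameters}
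(l.s.o.p.) if, for each facet, the $d\times d$ matrix of coefficients of $\Theta$
at the vertices of the facet is invertible. If a complex is Cohen--Macaulay over
$\K$, then an l.s.o.p.\ is a regular sequence on its face ring, and the quotient
has Hilbert function $(h_0,\dots,h_d)$. By Reisner's theorem, in characteristic
two this applies to the closed star of every nonempty face of $\Delta$. See
\cite{St} for these facts. For $\Delta$ itself we have the following two
formulas.

\begin{thm}[\cite{Kl}]\label{klee}
For $0\le i\le d$,
$$h_{d-i}-h_i=(-1)^i\binom di\bigl(\chi(\Delta)-\chi(S^{d-1})\bigr).$$
\end{thm}

\begin{thm}[\cite{Sch}]\label{schenzel}
If $\K$ has characteristic two and $\Theta$ is an l.s.o.p.\ for $\K[\Delta]$,
then for $0\le j\le d$,
$$\dim\bigl(\K[\Delta]/\langle\Theta\rangle\bigr)_j
=h_j+\binom dj\sum_{i=1}^{j-2}(-1)^{j-i}\beta_i .$$
\end{thm}

\section{Links and socles}\label{links}

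In this section all fields have characteristic two. The one deep result we use
is the Lefschetz theorem for spheres, which is due to Adiprasito \cite{Ad} and
to Papadakis and Petrotou \cite{PP}. We need the following version.

\begin{thm}[\cite{APP}, \cite{KX}]\label{lefschetz}
Let $\Lambda$ be an $(e-1)$-dimensional homology sphere. There are a field $\K$
of characteristic two, an l.s.o.p.\ $\Theta$ for $\K[\Lambda]$ and a linear form
$\omega$ such that
$$\omega^{e-2i}:\bigl(\K[\Lambda]/\langle\Theta\rangle\bigr)_i\to
\bigl(\K[\Lambda]/\langle\Theta\rangle\bigr)_{e-i}$$
is bijective for all $i\le e/2$.
\end{thm}

\begin{defn}
A sequence $(\Theta,\omega)$ of $d+1$ linear forms is {\bf good} if $\Theta$ is
an l.s.o.p.\ for $\K[\Delta]$ and, for each vertex $v$ and each
$1\le j\le d/2$, the map
$$\omega:\bigl(\K[\st v]/\langle\Theta\rangle\bigr)_{j-1}\to
\bigl(\K[\st v]/\langle\Theta\rangle\bigr)_{j}$$
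is injective.
\end{defn}

\begin{lem}\label{good}
There is a nonzero polynomial $p$ over $\F_2$, in the coefficients of $d+1$
linear forms, such that every sequence with $p(\Theta,\omega)\ne0$ is good.
\end{lem}

\begin{proof}
Fix $v$. The sequence $\Theta$ is an l.s.o.p.\ for $\K[\st v]$ when one
determinant for each facet of $\st v$ is nonzero. In that case the Hilbert
function of $\K[\st v]/\langle\Theta\rangle$ does not depend on $\Theta$.
Injectivity in degree $j-1$ is then a lower bound on the rank of
$$(\Theta,\omega):\K[\st v]_{j-1}^{\,d+1}\to\K[\st v]_j,$$
so it is witnessed by a nonzero minor.

All of the conditions at $v$ hold for the sequence which consists of $x_v$
followed by the forms that Theorem \ref{lefschetz} provides for $\lk v$. Indeed,
with $e=d-1$ and $i=j-1$ we have $e-2i\ge1$. So the determinants and suitable
minors are nonzero polynomials over $\F_2$. Let $p$ be their product over all
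$v$ and $j$.
\end{proof}

For the rest of the section fix a good sequence over a field $\K$, and set
$$A=\K[\Delta]/\langle\Theta\rangle,\qquad Q=A/\omega A.$$
The \emph{socle} of either ring is the set of elements annihilated by all of the
variables. Part (a) below is due to Novik and Swartz \cite{NS}. Part (b) is
essentially contained in the work of Murai and Nevo \cite[Section 5]{MN}. Our
proof combines the multiplication map of \cite[Section 4]{Sw} with the partition
complex of \cite{AY}.

\begin{prop}\label{socle}
\begin{enumerate}
\item[(a)] For $1\le j\le d$, the socle of $A$ has dimension at least
$\binom dj\beta_{j-1}$ in degree $j$.
\item[(b)] For $1\le j\le d/2$, the socle of $Q$ has dimension at least
$\binom{d+1}j\beta_{j-1}$ in degree $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\theta=\Theta$ and $D=d$ in case (a), and let $\theta=(\Theta,\omega)$ and
$D=d+1$ in case (b). The variable $x_v$ annihilates the kernel of
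$\K[\Delta]\to\K[\st v]$. Therefore multiplication by $x_v$ on
$\K[\Delta]/\langle\theta\rangle$ factors through
$\K[\st v]/\langle\theta\rangle$. It follows that the kernel of
\begin{equation}\label{restriction}
\bigl(\K[\Delta]/\langle\theta\rangle\bigr)_j\to
\bigoplus_{v\in V}\bigl(\K[\st v]/\langle\theta\rangle\bigr)_j
\end{equation}
lies in the socle. We show that it has dimension at least
$\binom Dj\beta_{j-1}$.

For $q\ge-1$ let $P^q=\bigoplus_{|\sigma|=q+1}\K[\st\sigma]$, the sum being over
faces of $\Delta$. In particular $P^{-1}=\K[\Delta]$. The restriction maps, with
the signs of the simplicial coboundary, make $P^\bullet$ a complex. In the
multidegree of a monomial with support $\tau\in\Delta$, it is the augmented
cochain complex of $\st\tau$. If $\tau\neq\emptyset$, then $\st\tau$ is a cone.
Hence $P^\bullet$ is exact in positive degrees, while in degree zero its
cohomology is $\tilde H^\bullet(\Delta;\K)$.

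Tensor $P^\bullet$ with the Koszul complex of $\theta$ and keep the part of
degree $j$. The result is a double complex with terms
$\bigwedge^i\K^D\otimes P^q_{j-i}$. Let $T$ be its total complex, in which this
term has cohomological degree $q-i$. For fixed $i\ne j$ the terms form an exact
complex, so
$$H^{-1}(T)\cong \textstyle\bigwedge^j\K^D\otimes\tilde H^{j-1}(\Delta;\K).$$
This space has dimension $\binom Dj\beta_{j-1}$.

Let $T'\subseteq T$ be the subcomplex of terms with $q\ge0$. Filtering by $q$
shows that $H^{-1}(T')=0$ as soon as the Koszul homology
$H_{q+1}(\theta;\K[\st\sigma])_j$ vanishes for all $q\ge0$ and all faces with
$|\sigma|=q+1$. Now $\Theta$ is a regular sequence on $\K[\st\sigma]$. In case
(a), all higher Koszul homology therefore vanishes. In case (b), it vanishes in
homological degrees at least two. The remaining group,
$H_1(\theta;\K[\st v])_j$, is the kernel of $\omega$ on
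$(\K[\st v]/\langle\Theta\rangle)_{j-1}$, and this is zero for a good sequence.

The long exact sequence now gives an injection
$$H^{-1}(T)\to H^{-1}(T/T')=\bigl(\K[\Delta]/\langle\theta\rangle\bigr)_j .$$
A cocycle of degree $-1$ in $T$ has a component $c\in\K[\Delta]_j$ and a
component $c'\in\K^D\otimes P^0_{j-1}$. Up to sign, the image of $c$ in $P^0_j$
is the Koszul boundary of $c'$, so it lies in $\langle\theta\rangle P^0$. Thus
the image of the injection is contained in the kernel of (\ref{restriction}).
\end{proof}

When $d=2k+1$, part (b) does not reach the middle Betti number. It is recovered
from Theorems \ref{klee} and \ref{schenzel}, as in \cite{Sw} and \cite{NS}.

\begin{prop}\label{middle}
If $d=2k+1$, then $\dim Q_{k+1}\ge\binom{2k+1}{k}\beta_k$.
\end{prop}

\begin{proof}
Put $c=\binom{2k+1}{k}=\binom{2k+1}{k+1}$. By Theorem \ref{klee} and
(\ref{euler}),
$$h_{k+1}-h_k=c\Bigl(\beta_k+2\sum_{i=1}^{k-1}(-1)^{k-i}\beta_i\Bigr).$$
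Theorem \ref{schenzel} then gives
\begin{align*}
\dim A_{k+1}-\dim A_k
&=h_{k+1}-h_k-c\sum_{i=1}^{k-1}(-1)^{k-i}\beta_i-c\sum_{i=1}^{k-2}(-1)^{k-i}\beta_i\\
&=c(\beta_k-\beta_{k-1}).
\end{align*}
By Proposition \ref{socle}(a), the rank of $\omega:A_k\to A_{k+1}$ is at most
$\dim A_k-c\beta_{k-1}$. So its cokernel has dimension at least $c\beta_k$.
\end{proof}

\section{Hilbert functions}\label{growth}

In this section $\F$ is an infinite field of any characteristic. Let
$N_1,\dots,N_m$ be pairwise disjoint nonempty subsets of an $n$-element set $V$,
with $|N_i|=a_i$. We allow $m=0$. For $0\le D\le n-m$ define $H_j$ by
\begin{equation}\label{H}
\sum_{j\ge0}H_jt^j=\frac{\prod_{i=1}^m(1-t^{a_i})}{(1-t)^{n-D}}.
\end{equation}
Let $\mathcal M$ be the set of monomials in variables
$y_1,\dots,y_m,z_1,\dots,z_{n-m-D}$ which are divisible by no $y_i^{a_i}$. Then
$H_j$ counts the elements of $\mathcal M$ of degree $j$. Under divisibility
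$\mathcal M$ is a product of chains, and products of chains have the normalized
matching property. We use it in the following form. From now on, a ratio $0/0$
is read as $0$.

\begin{thm}[\cite{Ha}, \cite{HK}]\label{matching}
Let $\mathcal I\subseteq\mathcal M$ be closed under taking divisors, and let
$c_j$ be the number of its elements of degree $j$. Then
$c_{j+1}/H_{j+1}\le c_j/H_j$ for all $j\ge0$.
\end{thm}

\noindent The references treat finite chains. This is no restriction, since the
infinite ones may be cut off above degree $j+1$.

Next we choose special linear forms. Pick $v_i\in N_i$ for each $i$ and put
$y_i=x_{v_i}$. For each of the other $n-m$ elements $w$ of $V$, put
$u_w=x_w-y_i$ if $w\in N_i$, and $u_w=x_w$ if $w$ lies in no $N_i$. The $y_i$
and the $u_w$ form a basis of the linear forms. Let $\theta^0$ consist of $D$ of
the $u_w$, and call the others $z_1,\dots,z_{n-m-D}$. Set
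$$B^0=\F[V]/\langle x_{N_1},\dots,x_{N_m},\theta^0\rangle .$$

\begin{lem}\label{special}
We have $\dim B^0_j=H_j$. If $C^0$ is a homogeneous quotient of $B^0$, then
$\dim C^0_j/H_j$ is a nonincreasing function of $j$.
\end{lem}

\begin{proof}
Identify $\F[V]/\langle\theta^0\rangle$ with the polynomial ring in the $y$'s and
$z$'s, and use a lexicographic order in which the $y$'s are the largest
variables. The image of
$$x_{N_i}=y_i\prod_{w\in N_i-\{v_i\}}(y_i+u_w)$$
has leading term $y_i^{a_i}$. These terms are pairwise coprime, so the images
form a Gr\"obner basis and $\mathcal M$ is a basis of $B^0$. The standard
monomials of $C^0$ form a subset of $\mathcal M$ which is closed under taking
divisors. Apply Theorem \ref{matching}.
\end{proof}

The forms $\theta^0$ need not be good. The next proposition transfers the lemma
to forms which are. It is closely related to the Eisenbud--Green--Harris
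conjecture for products of linear forms, proved by Abedelfatah \cite{Ab}. Since
we are free to choose the forms, a direct argument is enough.

\begin{prop}\label{degenerate}
Let $p$ be a nonzero polynomial over $\F$ in the coefficients of $D$ linear
forms, and let $\K=\F(s)$ be the field of rational functions. There is a sequence
$\theta$ of $D$ linear forms over $\K$, with $p(\theta)\neq0$, such that every
homogeneous quotient $C$ of
$\K[V]/\langle x_{N_1},\dots,x_{N_m},\theta\rangle$ has these properties.
\begin{enumerate}
\item[(a)] $\dim C_j\le H_j$, and $\dim C_j/H_j$ is nonincreasing in $j$.
\item[(b)] If a monomial of degree $j$ in the $x_v$ is zero in $C$ and nonzero in
$B^0$, then $\dim C_j<H_j$.
\end{enumerate}
\end{prop}

\begin{proof}
As $\F$ is infinite, there is a sequence $\theta^1$ over $\F$ with
$p(\theta^1)\ne0$. Put $\theta=(1-s)\theta^0+s\theta^1$. Then $p(\theta)$ is a
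polynomial in $s$ which does not vanish at $s=1$, so it is nonzero in $\K$.

Let $\OO\subset\K$ be the localization of $\F[s]$ at the prime $(s)$. Given $C$,
let $C'$ be the image of $\OO[V]$ in $C$. Each $C'_j$ is a finitely generated
torsion-free module over the discrete valuation ring $\OO$, and it spans $C_j$
over $\K$. So it is free of rank $\dim C_j$. Consequently the graded
$\F$-algebra $C^0=C'/sC'$ has the same Hilbert function as $C$.

Every polynomial in $\OO[V]$ which is zero in $C$ reduces modulo $s$ to a
polynomial which is zero in $C^0$. This applies to the $x_{N_i}$ and to the forms
in $\theta$, so $C^0$ is a quotient of $B^0$. Now (a) follows from Lemma
\ref{special}. A monomial as in (b) is a nonzero element of the kernel of
$B^0_j\to C^0_j$, which proves (b).
\end{proof}

\section{Inequalities}\label{inequalities}

Let $\ell=\lfloor (d+1)/2\rfloor$. Put $\epsilon_j=1$ for $j\le d/2$, and
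$\epsilon_j=1/2$ for $j=(d+1)/2$. By Poincar\'e duality,
\begin{equation}\label{total}
b(\Delta)=2\sum_{j=2}^{\ell}\epsilon_j\beta_{j-1}.
\end{equation}

\begin{thm}\label{weighted}
Suppose that $\Delta$ has $m\ge0$ pairwise disjoint nonfaces, of sizes
$a_1,\dots,a_m$, and that $n-m\ge d+1$. Define $H_j$ by {\rm(\ref{H})} with
$D=d+1$. Then
\begin{equation}\label{lym}
\sum_{j=2}^{\ell}\epsilon_j\binom{d+1}{j}\frac{\beta_{j-1}}{H_j}\le1 .
\end{equation}
If $H_j=0$ for an index $j$ of the sum, then $\beta_{j-1}=0$.
\end{thm}

\begin{proof}
Let $\F$ be an infinite field of characteristic two. Apply Proposition
\ref{degenerate} to the polynomial of Lemma \ref{good}. This gives a good
sequence $(\Theta,\omega)$ over $\K=\F(s)$ such that the conclusions of the
proposition hold for $Q=\K[\Delta]/\langle\Theta,\omega\rangle$ and all of its
homogeneous quotients. Write
$$q_j=\dim Q_j,\qquad s_j=\epsilon_j\binom{d+1}j\beta_{j-1}.$$
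Since $\frac12\binom{2k+2}{k+1}=\binom{2k+1}{k}$, Propositions \ref{socle}(b)
and \ref{middle} show that $s_j\le q_j$ for $2\le j\le\ell$. As $q_j\le H_j$,
the last assertion follows.

Let $2\le j<\ell$. Then $j\le d/2$, so the socle of $Q$ contains a subspace
$S\subseteq Q_j$ of dimension $s_j$. This subspace is an ideal. The ring $Q/S$
has dimension $q_j-s_j$ in degree $j$ and $q_{j+1}$ in degree $j+1$. Proposition
\ref{degenerate}(a), applied to $Q/S$, gives
$$\frac{s_j}{H_j}\le\frac{q_j}{H_j}-\frac{q_{j+1}}{H_{j+1}}.$$
Add these inequalities to $s_\ell/H_\ell\le q_\ell/H_\ell$. The right-hand sides
sum to $q_2/H_2\le1$.
\end{proof}

In the centrally symmetric case $n=2m$ and every $a_i$ is two. Then $H_j$ is the
number $G_j(m,D)$ defined by
$$\sum_{j\ge0}G_j(m,D)\,t^j=(1+t)^m(1-t)^{D-m}.$$
This series is $(1-t)^D$ times the Hilbert series of the face ring of
$\Diamond_m$.

\begin{lem}\label{G}
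\begin{enumerate}
\item[(a)] If $m\ge D$, then $G_j(m,D)/\binom Dj$ is positive and nondecreasing
for $0\le j\le D$. It is strictly increasing if $m>D$.
\item[(b)] $G_{k+1}(m,2k+2)=4^{k+1}\binom{(m-1)/2}{k+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $((1+t)/(1-t))^{m-D}=\sum_i c_it^i$. All $c_i$ are nonnegative, with
$c_0=1$ and $c_1=2(m-D)$. We have
$$\frac{G_j(m,D)}{\binom Dj}=\sum_{i=0}^{j}c_i\,\frac{\binom{D}{j-i}}{\binom Dj}
=\sum_{i=0}^{j}c_i\prod_{r=0}^{i-1}\frac{j-r}{D-j+1+r}.$$
Each product is nondecreasing in $j$, and the one with $i=1$ is strictly
increasing.

(b) The left-hand side is the coefficient of $t^{k+1}$ in
$$(1-t)^{2k+2}\Bigl(1+\frac{2t}{1-t}\Bigr)^m .$$
So it is a polynomial in $m$ of degree $k+1$, with leading coefficient
$2^{k+1}/(k+1)!$. For $m=1,3,\dots,2k+1$ this series is a polynomial in $t$ of
degree $2k+2$ which changes sign when its coefficients are reversed. Hence its
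middle coefficient is zero. The right-hand side of (b) has the same degree,
leading coefficient and roots.
\end{proof}

\begin{thm}\label{cs}
If $\Delta$ is centrally symmetric with $2m$ vertices, then
$$\binom{d+1}{\ell}\,b(\Delta)\le 2\,G_\ell(m,d+1).$$
If $m\ge d+2$ and equality holds, then $\beta_i=0$ for $1\le i\le\ell-2$.
\end{thm}

\begin{proof}
Since $\Delta\subseteq\Diamond_m$, we have $m\ge d$. Suppose $m=d$. Each
codimension one face of $\Delta$ lies in two facets of $\Delta$, and the dual
graph of $\Diamond_d$ is connected, so $\Delta=\Diamond_d$. Then $b(\Delta)=0$,
while $G_\ell(d,d+1)=\binom d\ell-\binom d{\ell-1}\ge0$.

Now let $m\ge d+1$ and $w_j=\binom{d+1}{j}/G_j(m,d+1)$. By Lemma \ref{G}(a),
$w_j\ge w_\ell$ for $j\le\ell$. Hence (\ref{total}) and Theorem \ref{weighted}
give
$$\tfrac12\,w_\ell\,b(\Delta)\le\sum_{j=2}^{\ell}\epsilon_jw_j\beta_{j-1}\le1 .$$
If $m\ge d+2$, then $w_j>w_\ell$ for $j<\ell$. So the first inequality is strict
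unless $\beta_{j-1}=0$ for all $2\le j<\ell$.
\end{proof}

For $m=d+1$ the theorem says that $b(\Delta)\le2$. This is sharp in every
dimension, wherever the homology is placed, by the following result.

\begin{thm}[\cite{KN1}]\label{products}
For $1\le i\le d-2$, the product $S^i\times S^{d-1-i}$ has a centrally symmetric
triangulation with $2d+2$ vertices.
\end{thm}

We can now settle Sparla's conjecture.

\begin{thm}\label{main}
Let $\Delta$ be a connected, centrally symmetric, $2k$-dimensional homology
manifold with $2m$ vertices, where $k\ge1$. Then
$$(-1)^k\binom{2k+1}{k}\bigl(\chi(\Delta)-2\bigr)
\le\binom{2k+1}{k}\sum_{i=1}^{2k-1}\beta_i
\le4^{k+1}\binom{(m-1)/2}{k+1}.$$
In particular, {\rm(\ref{sparla})} holds. Its cases of equality are as follows.
\begin{enumerate}
\item[(a)] If $m\ne2k+2$, then equality holds if and only if $\Delta$ contains
the $k$-skeleton of $\Diamond_m$.
\item[(b)] If $m=2k+2$, then equality holds if and only if $\Delta$ has the
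$\F_2$-Betti numbers of $S^i\times S^{2k-i}$ for some $1\le i\le k$ with
$i\equiv k\pmod 2$. Every such $i$ occurs.
\end{enumerate}
\end{thm}

\begin{proof}
The first inequality is (\ref{euler}). The second is Theorem \ref{cs} with
$d=2k+1$ and $\ell=k+1$, together with Lemma \ref{G}(b). Write
$H_j=G_j(m,2k+2)$.

By Theorem \ref{klee}, the left-hand side of (\ref{sparla}) is $h_{k+1}-h_k$.
This is the coefficient of $t^{k+1}$ in $(1-t)^{2k+2}$ times the Hilbert series
of the face ring of $\Delta$. If $\Delta$ contains the $k$-skeleton of
$\Diamond_m$, then their face rings agree in degrees up to $k+1$. The coefficient
is then $H_{k+1}$, and equality holds.

For the converse in (a), the case $m=2k+1$ is immediate, because then
$\Delta=\Diamond_m$. Suppose that $m\ge2k+3$ and that equality holds in
(\ref{sparla}). By Theorem \ref{cs}, $\beta_1=\dots=\beta_{k-1}=0$, and so
$\binom{2k+1}{k}\beta_k=H_{k+1}$. Let $Q$ be the ring in the proof of Theorem
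\ref{weighted}. Proposition \ref{middle} gives $\dim Q_{k+1}\ge H_{k+1}$. By
Proposition \ref{degenerate}(a), $\dim Q_j=H_j$ for all $j\le k+1$.

Let $\sigma$ be a face of $\Diamond_m$ with at most $k+1$ vertices. Sending both
variables of the $i$-th antipodal pair to $y_i$ defines a homomorphism
$$B^0\to\F[y_1,\dots,y_m]/\langle y_1^2,\dots,y_m^2\rangle .$$
It takes $x_\sigma$ to a squarefree monomial, so $x_\sigma\ne0$ in $B^0$. By
Proposition \ref{degenerate}(b), $x_\sigma\ne0$ in $Q$. Therefore
$\sigma\in\Delta$, which proves (a).

Finally let $m=2k+2$. Then $H_{k+1}=2\binom{2k+1}{k}$, so $b(\Delta)\le2$, and
equality in (\ref{sparla}) means $(-1)^k(\chi(\Delta)-2)=2$. By (\ref{euler}),
this happens exactly when $\beta_k=2$, or when $\beta_i=\beta_{2k-i}=1$ for some
$1\le i<k$ with $k-i$ even. In both cases the other terms of $b(\Delta)$ vanish.
Theorem \ref{products} supplies the examples.
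\end{proof}

Equality in (a) occurs for manifolds other than spheres. One example, with $k=2$
and $m=8$, is the connected sum of seven copies of $S^2\times S^2$ found by
Effenberger and K\"uhnel \cite{EK}.

Kalai proposed replacing the Euler characteristic by the sum of the Betti numbers
in (\ref{kuhnel}) as well; see \cite{Lu}. Novik proved that version for
$n\le3k+3$ and for $n\ge7k+3$ \cite{No1}. The case $m=0$ of Theorem
\ref{weighted} gives it for all $n$. We record this for comparison, noting that
without nonfaces Macaulay's theorem could take the place of Section \ref{growth}.

\begin{cor}\label{kalai}
If $d=2k+1$, then $\binom{2k+1}{k}\,b(\Delta)\le\binom{n-k-2}{k+1}$.
\end{cor}

\begin{proof}
With $m=0$ we have $H_j=\binom{n-d-2+j}{j}$. Assume that $b(\Delta)>0$, and let
$j\le k+1$ be least with $\beta_{j-1}\ne0$. If $j=k+1$, the claim is (\ref{lym}).
If $j\le k$, then (\ref{lym}) gives $H_j\ge\binom{d+1}{j}$, so $n-d-2+j\ge d+1$.
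For $j\le i\le k$, the weights $w_i=\binom{d+1}{i}/H_i$ therefore satisfy
$$\frac{w_i}{w_{i+1}}=\frac{n-d-1+i}{d+1-i}\ge1 .$$
By (\ref{total}) and (\ref{lym}), $\frac12w_{k+1}b(\Delta)\le1$, as required.
\end{proof}

We turn to face numbers. Adin and Stanley bounded the $h$-vectors of centrally
symmetric Cohen--Macaulay complexes, and Novik extended their bounds to Buchsbaum
complexes with at least $3d-2$ vertices; see \cite{No2}. The restriction can be
removed with another device from \cite{Sw}, that of summing an inequality over
all links. Every pure $(d-1)$-dimensional complex satisfies
\begin{equation}\label{short}
\sum_{v}h_i(\lk v)=(i+1)h_{i+1}+(d-i)h_i,\qquad 0\le i\le d-1;
\end{equation}
see \cite[Section 4]{Sw}. The next theorem does not use the Lefschetz property.

\begin{thm}\label{hbound}
Let $\Delta$ be any pure, centrally symmetric, $(d-1)$-dimensional complex with
$2m$ vertices whose vertex links are all Cohen--Macaulay over a field $\F$. Then
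$h_j(\Delta)\le G_j(m,d)$ for $0\le j\le d$.
\end{thm}

\begin{proof}
We may assume that $\F$ is infinite. Put $G'_i=G_i(m-1,d-1)$. The link of a
vertex $v$ is a subcomplex of the copy of $\Diamond_{m-1}$ on $V-\{v,-v\}$. Apply
Proposition \ref{degenerate} to its $m-1$ antipodal pairs, with $D=d-1$ and with
$p$ the product of the determinants which define an l.s.o.p.\ for $\lk v$. It
shows that $1-h_i(\lk v)/G'_i$ is nonnegative and nondecreasing for
$0\le i\le d-1$. By Lemma \ref{G}(a), the same is true of
$$\eta_i=\frac1d\sum_{v}\frac{G'_i-h_i(\lk v)}{\binom{d-1}{i}}.$$

The $(d-1)$-skeleton of $\Diamond_m$ has $h$-numbers $G_j(m,d)$, and its vertex
links have $h$-numbers $G'_i$. Subtract (\ref{short}) for $\Delta$ from
(\ref{short}) for this skeleton, and divide by $d\binom{d-1}{i}$. With
$\xi_j=(G_j(m,d)-h_j(\Delta))/\binom dj$, the result is
$\xi_{i+1}+\xi_i=\eta_i$. Since $\xi_0=0$,
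$$\xi_j=\eta_{j-1}-\eta_{j-2}+\dots+(-1)^{j-1}\eta_0\ge0 .\qedhere$$
\end{proof}

For all $m\ge d$, Novik and Zheng constructed a centrally symmetric
$(d-1)$-sphere $\Sigma_{m,d}$ with $2m$ vertices which contains every face of
$\Diamond_m$ with at most $\lfloor d/2\rfloor$ vertices \cite{NZ}.

\begin{cor}\label{ubt}
Let $\Delta$ be a centrally symmetric $(d-1)$-dimensional homology manifold with
$2m$ vertices and $\chi(\Delta)=\chi(S^{d-1})$. Then
$h_j(\Delta)\le h_j(\Sigma_{m,d})$ and $f_i(\Delta)\le f_i(\Sigma_{m,d})$ for all
$j$ and $i$.
\end{cor}

\begin{proof}
For $j\le d/2$ we have $h_j(\Sigma_{m,d})=G_j(m,d)$, so Theorem \ref{hbound}
applies. Both $h$-vectors are symmetric by Theorem \ref{klee}, which gives the
remaining $j$. The inequalities for the $f_i$ follow.
\end{proof}

Theorem \ref{weighted} also applies to a free action of $\Z/p\Z$ for an odd
prime $p$, with the vertex orbits as the nonfaces. However, we have compared the
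weights in (\ref{lym}) only for antipodal pairs and for $m=0$.

\begin{prob}
Under the hypotheses of Theorem \ref{weighted}, is it always true that
$\binom{d+1}{\ell}\,b(\Delta)\le2H_\ell$?
\end{prob}

\end{document}
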